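# Mesoscopic Universality for Arbitrary Circular Orthogonal Polynomial Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the mesoscopic fluctuations of orthogonal polynomial ensembles on the unit circle with no assumption on the underlying measure. They are close to a member of one explicit one-parameter family of laws, except on a set of scales whose mean size is bounded uniformly in the measure and in the number of points. For most sizes of the ensemble only the two ends of this family occur. There is a critical scale above which the Central Limit Theorem of the CUE holds and below which the fluctuations vanish, and this scale is the inverse localization length of the recurrence.

This leads to a necessary and sufficient condition on the Verblunsky coefficients for a Central Limit Theorem at a prescribed scale, for most points and sizes. As a corollary, coefficients converging at the rate $n^{-\beta}$ give Gaussian fluctuations, in the same sense, down to the optimal scale $n^{-2\beta}$.

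## 1. Introduction

Let $\mu$ be a probability measure on $\partial\mathbb D$ with infinite support. Its *orthogonal polynomial ensemble* (OPE) of size $n$ is the random configuration $z_1,\dots,z_n$ with law proportional to
$$\prod_{j<k}|z_j-z_k|^2\prod_j d\mu(z_j).\tag{1.1}$$
Lebesgue measure gives the Circular Unitary Ensemble (CUE). The measure $\mu$ is encoded by its Verblunsky coefficients $(\alpha_n)_{n\ge0}$, which can be any sequence in $\mathbb D$.

We study the points in an arc of length about $\varepsilon$ around $e^{i\theta}$, where $1/n\ll\varepsilon\ll1$. As in Breuer and Ofner [BO], we magnify the arc by a Möbius map. For $0<\varepsilon\le1$ put
$$M_a(z)=\frac{z-a}{1-\bar az},\qquad a(\theta,\varepsilon)=\frac{1-\varepsilon}{1+\varepsilon}e^{i\theta},\qquad Z_{\theta,\varepsilon}=e^{-i\theta}M_{a(\theta,\varepsilon)}.$$
In the coordinate $\tan((\phi-\theta)/2)$ on the circle, $Z_{\theta,\varepsilon}$ is dilation by $1/\varepsilon$. For real $F\in C^1(\partial\mathbb D)$ let
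$$Y_n^{\theta,\varepsilon}(F)=\sum_jF(Z_{\theta,\varepsilon}(z_j))-\mathbb E\sum_jF(Z_{\theta,\varepsilon}(z_j)),\qquad \sigma_F^2=\sum_{k\in\mathbb Z}|k||\widehat F_k|^2 .$$
The mesoscopic Central Limit Theorem (CLT) is the statement that $Y_n^{\theta,\varepsilon}(F)$ converges in distribution to $\mathcal N(0,\sigma_F^2)$. For the CUE it goes back to Soshnikov [So]. Breuer and Ofner proved it in the bulk when $\alpha_n=\alpha+O(n^{-\beta})$, $\alpha\in(-1,1)$ and $\varepsilon=n^{-\gamma}$ with $\gamma<\beta$, following work of Breuer and Duits [BD] on the real line.

These results leave open what the fluctuations of a general OPE look like, which property of the coefficients decides whether the CLT holds, and at what scale it stops. We address all three questions.

Let $T(g)$ be the Toeplitz operator with symbol $g$. For $0\le t\le1$ define
$$\mathcal L_t(F)=\det\Big((1-t)I+t\,T(e^{-F})T(e^{F})\Big).\tag{1.2}$$
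We shall see that $\lambda\mapsto\mathcal L_t(\lambda F)$ is the Laplace transform of a centered law with variance $t\sigma_F^2$. This law is $\delta_0$ for $t=0$ and $\mathcal N(0,\sigma_F^2)$ for $t=1$. It is not Gaussian when $0<t<1$ and $F$ is nonconstant. We measure the distance to it by
$$D_n(\theta,\varepsilon;t)=\sup\Big\{\big|\mathbb E\,e^{Y_n^{\theta,\varepsilon}(F)}-\mathcal L_t(F)\big| : F\in C^2\text{ real},\ \|F''\|_\infty\le1\Big\}.$$
Along any sequence, $D_n\to0$ is equivalent to convergence in distribution to this law for every real $F\in C^1$. In particular, $D_n(\theta,\varepsilon;1)\to0$ is the CLT. Finally, set
$$V_n(a)=\operatorname{Var}\sum_jM_a(z_j),\qquad V_n(\theta,\varepsilon)=V_n(a(\theta,\varepsilon)),$$
where $\operatorname{Var}X=\mathbb E|X-\mathbb EX|^2$. This number always lies in $(0,1]$.

**Theorem 1.1.** *For each $\delta>0$ there is a constant $K(\delta)$ such that for every $\mu$, every $n$ and every arc $J$,*
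$$\frac1{|J|}\int_J\int_0^{\min(|J|,1)}\mathbf 1\big\{D_n\big(\theta,\varepsilon;V_n(\theta,\varepsilon)\big)>\delta\big\}\,\frac{d\varepsilon}{\varepsilon}\,d\theta\le K(\delta).$$

Thus, outside a bounded number of scales on average, a single variance determines the law of every linear statistic. Writing $\varepsilon=n^{-\gamma}$, the exceptional pairs $(\theta,\gamma)$ have measure $O(1/\log n)$, even if $\mu$ depends on $n$.

Every $t$ does occur. Let $\alpha_m=\sqrt{1-t}$ when $m+1$ is a power of $2$, and $\alpha_m=0$ otherwise, where $t>0$. Lemma 2.1 and Proposition 4.2 show that along $n=2^j$ the limit is $\mathcal L_t$, at every point and on every mesoscopic scale. Our second result says that such sizes are always rare.

Let $A_{m,m'}(z)$ be the transfer matrix of the Szegő recurrence from step $m$ to step $m'$ (see (2.1)), and put
$$\mathsf A_{n,k}(\theta)=\max\big(\|A_{n-k,n}(e^{i\theta})\|,\ \|A_{n,n+k}(e^{i\theta})\|\big).$$
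In the next three theorems $n$ is chosen uniformly from $\{N+1,\dots,2N\}$, and $N\to\infty$. Tightness and convergence in probability refer to this choice and to the other independent choices indicated.

**Theorem 1.2.** *Let $\mu$ be arbitrary, and choose $\theta\in[0,2\pi)$ and $\gamma\in(0,1)$ uniformly. There is an exponent $\gamma_*=\gamma_*(N,n,\theta)\in[0,1]$ with the following properties.*

*(i) On the event $\gamma<\gamma_*$, we have $D_n(\theta,N^{-\gamma};1)\to0$ in probability, and $\mathsf A_{n,\lceil N^\gamma\rceil}(\theta)$ is tight.*

*(ii) On the event $\gamma>\gamma_*$, we have $D_n(\theta,N^{-\gamma};0)\to0$ and $\mathsf A_{n,\lceil N^\gamma\rceil}(\theta)\to\infty$ in probability.*

So there is one transition, from CUE fluctuations to no fluctuations. It takes place where the transfer matrices stop being bounded, and in this sense $N^{\gamma_*}$ is the localization length. At a prescribed scale we have the following criterion.

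**Theorem 1.3.** *Let $\mu$ be arbitrary, let $1/N\ll\varepsilon_N\ll1$, and choose $\theta$ uniformly from a fixed arc $I$. The following are equivalent.*

*(i) $D_n(\theta,\varepsilon_N;1)\to0$ in probability.*

*(ii) There are integers $k_N\le N$ with $k_N\varepsilon_N\to\infty$ such that $\mathsf A_{n,k_N}(\theta)$ is tight.*

In Theorems 1.2 and 1.3 the measure may depend on $N$. Condition (ii) asks for neither convergence nor smallness of the coefficients. For converging coefficients it doubles the exponent of [BO].

**Theorem 1.4.** *Let $0<\beta<1/2$.*

*(i) Suppose that $\alpha_m=\alpha+O(m^{-\beta})$ with $\alpha\in\mathbb D$, and choose $\theta$ uniformly from the arc $I_\alpha=\{|\sin(\theta/2)|>|\alpha|\}$. If $N^{-2\beta}\ll\varepsilon_N\ll1$, then $D_n(\theta,\varepsilon_N;1)\to0$ in probability.*

*(ii) Let $|\alpha_m|=(m+2)^{-\beta}$, with independent uniform phases, and choose $\theta\in[0,2\pi)$ uniformly. If $\varepsilon_N\ll N^{-2\beta}$, then $D_n(\theta,\varepsilon_N;0)\to0$ in probability.*

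**Remark 1.5.** These are statements about most points and, apart from Theorem 1.1, most sizes. The example above shows that exceptional sizes cannot be avoided in Theorem 1.2. In its smaller range $\gamma<\beta$, the theorem of [BO] holds at every bulk point and for the full sequence of sizes, so it is not contained in Theorem 1.4.

**Remark 1.6.** Theorem 1.1 extends to finitely supported measures, by applying it to $\mu+\eta\,d\theta$ and letting $\eta\to0$. It also holds on the real line, with intervals in place of arcs, since the Cayley transform takes a real OPE to a circular one with an $n$-dependent measure. We prove the other theorems only on the circle.

Earlier mesoscopic limit theorems for these ensembles rest on hypotheses about the weight or the coefficients. Besides [BD, BO], see [La, BL, Pe] for regular potentials, [Of] for sparse perturbations with singular continuous measure, and [Li] for the edge. On the macroscopic scale, Duits and Kozhan [DK] showed that the fluctuations depend only on the coefficients near index $n$. We use their principle after a Möbius change of variable.

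Our main tool is that $\sqrt{V_n}$ is superharmonic, with a Laplacian that controls the derivatives of two Schur functions. In scattering language, $V_n$ is the transmission probability at site $n$. The zero–one law behind Theorem 1.2 is in the spirit of Kotani theory [Ko] and of its deterministic versions by Breimesser–Pearson [BP] and Remling [Re]. Last and Simon [LS] related bounded transfer matrices to absolutely continuous spectrum, and Bessonov and Denisov [BeD] controlled the oscillation of Schur functions in the Szegő class. Determinants of the type (1.2) are familiar from the counting statistics of quantum point contacts [LLL]. The example in Theorem 1.4(ii) is a standard one in the theory of decaying random coefficients; see [KS].

Section 2 collects preliminaries and computes $V_n$. Section 3 derives (1.2) for a model measure. Theorem 1.1 is proved in Section 4, Theorems 1.2 and 1.3 in Section 5, and Theorem 1.4 in Section 6.

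## 2. Preliminaries

### 2.1. Schur functions and transfer matrices

The facts in this subsection can be found in [Si]. With $\rho_m=(1-|\alpha_m|^2)^{1/2}$, the orthonormal polynomials and their reversals satisfy
$$\binom{\varphi_{m'}}{\varphi^*_{m'}}=A_{m,m'}\binom{\varphi_m}{\varphi_m^*},\qquad A_{m,m+1}(z)=\frac1{\rho_m}\begin{pmatrix}z&-\bar\alpha_m\\-\alpha_mz&1\end{pmatrix},\tag{2.1}$$
where $A_{m,m'}$ is the ordered product of the one-step matrices.

Let $b_n=\varphi_n/\varphi_n^*$. It is the Schur function with parameters $-\bar\alpha_{n-1},\dots,-\bar\alpha_0,1$. Let $f_n$ be the Schur function with parameters $\alpha_n,\alpha_{n+1},\dots$, and put $s_n=zf_n$. Then
$$b_{n+1}=M_{\bar\alpha_n}(zb_n),\qquad \overline{s_{n+1}}=M_{\bar\alpha_n}(\overline{f_n}),\qquad b_0=1.\tag{2.2}$$
Khrushchev's formula ([Kh], [Si, Section 9.2]) states that
$$\int\frac{\zeta+z}{\zeta-z}|\varphi_n(\zeta)|^2d\mu(\zeta)=\frac{1+b_ns_n}{1-b_ns_n}(z).\tag{2.3}$$
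We denote its real part by
$$h_n=\frac{1-|b_ns_n|^2}{|1-b_ns_n|^2}.$$
This is a positive harmonic function with mean $1$ on every circle $|z|=r<1$.

Write $(\mathsf c,\mathsf d)$ for the second row of $A=A_{m,m'}(z)$. For $|z|\le1$ the Möbius action of $A$ maps $\overline{\mathbb D}$ into itself, and $|\mathsf c|<|\mathsf d|$. For $|z|=1$ it is an automorphism of $\mathbb D$. By (2.2) it then takes $\overline{s_m}$ to $\overline{s_{m'}}$ wherever the boundary values exist, and
$$1\le|\mathsf d|\le\|A\|\le2|\mathsf d|,\qquad 1-|A^{\pm1}\cdot0|^2=|\mathsf d|^{-2}.\tag{2.4}$$

We write $\varrho(u,v)=|M_v(u)|$ for the pseudo-hyperbolic distance. Two Schur functions $f,g$ with the same first $k$ parameters agree to order $k$ at $0$. Composing both with $M_{g(z)}$ and using Schwarz's lemma gives
$$\varrho(f(z),g(z))\le2|z|^k.\tag{2.5}$$

### 2.2. The variance of a Blaschke factor

The OPE is determinantal, with kernel
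$$K_n(z,w)=\sum_{j<n}\varphi_j(z)\overline{\varphi_j(w)}=\frac{\varphi_n^*(z)\overline{\varphi_n^*(w)}-\varphi_n(z)\overline{\varphi_n(w)}}{1-z\bar w}.\tag{2.6}$$
For $X_F=\sum_jF(z_j)$ this gives
$$\operatorname{Var}X_F=\frac12\iint|F(z)-F(w)|^2|K_n(z,w)|^2d\mu(z)\,d\mu(w).\tag{2.7}$$

**Lemma 2.1.** *On $\mathbb D$,*
$$V_n=\frac{(1-|b_n|^2)(1-|s_n|^2)}{|1-b_ns_n|^2}=1-\varrho(b_n,\overline{s_n})^2.\tag{2.8}$$

*Proof.* Drop the index $n$ and put $d\nu=|\varphi|^2d\mu$. Let $P_a(\zeta)=\frac{\zeta}{\zeta-a}+\overline{\big(\frac a{\zeta-a}\big)}$ be the Poisson kernel. On the circle, $|M_a(z)-M_a(w)|^2=P_a(z)P_a(w)|z-w|^2$. As in [BO, Section 5], (2.6) and (2.7) therefore give
$$V(a)=\Big(\int P_a\,d\nu\Big)^2-\Big|\int P_a\,b\,d\nu\Big|^2.$$
The first integral is $h(a)$.

If $\deg p\le n$, then $\frac{p(\zeta)-p(a)}{\zeta-a}$ is orthogonal to $\varphi$, and $\zeta$ times it is orthogonal to $\varphi^*$. Apply this to $p=\varphi$ and $p=\varphi^*$, and use (2.3). With $b,s$ evaluated at $a$ outside the integrals,
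$$\int\frac{\zeta}{\zeta-a}\,b\,d\nu=b\int\frac\zeta{\zeta-a}\,d\nu=\frac{b}{1-bs},\qquad b\int\frac a{\zeta-a}\,\bar b\,d\nu=\int\frac a{\zeta-a}\,d\nu=\frac{bs}{1-bs}.$$
We may cancel $b$ in the second identity, by analyticity in $a$. Hence
$$\int P_a\,b\,d\nu=\frac{b(1-|s|^2)+\bar s(1-|b|^2)}{|1-bs|^2}.$$
The lemma now follows from the identity
$$(1-|bs|^2)^2-\big|b(1-|s|^2)+\bar s(1-|b|^2)\big|^2=(1-|b|^2)(1-|s|^2)|1-bs|^2.\qquad\square$$

For later use, note that
$$\frac{h_n}{V_n}=\frac1{1-|b_n|^2}+\frac1{1-|s_n|^2}-1.\tag{2.9}$$

For an automorphism $M$ of $\mathbb D$ we have $|M(z)-M(w)|^2=|M'(z)||M'(w)||z-w|^2$. So the image of the OPE under $M$ is again an OPE, whose measure is the normalized push-forward of $|M'|^{1-n}\mu$. Its variance function is $V_n\circ M^{-1}$. In particular, *a magnified OPE is an OPE.*

### 2.3. Laplace transforms and cumulants

For real $F$ let $\Lambda(F)=\mathbb E\,e^{X_F-\mathbb EX_F}$. By (2.7), $\operatorname{Var}X_F\le V_n(0)\|F\|_{\rm Lip}^2\le\|F\|^2_{\rm Lip}$. The second derivative of $\log\Lambda(\lambda F)$ in $\lambda$ is the variance of $X_F$ in the OPE of $e^{\lambda F}\mu$. Consequently
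$$\Lambda(F)\le e^{\|F\|^2_{\rm Lip}/2},\qquad|\Lambda(F)-\Lambda(\widetilde F)|\le C\,V_n(0)^{1/2}\|F-\widetilde F\|_{\rm Lip}.\tag{2.10}$$
The second bound follows from the first and Cauchy–Schwarz, and $C$ depends only on a bound for the two Lipschitz norms.

The set $\{\|F''\|_\infty\le1\}$ is precompact in $C^1$ modulo constants. So for a sequence of OPEs the following are equivalent: convergence of $\Lambda$ on trigonometric polynomials, uniform convergence of $\Lambda$ on that set, and convergence in distribution of $X_F-\mathbb EX_F$ for all real $F\in C^1$. Each implies convergence of all moments.

The next lemma is the comparison principle of [DK].

**Lemma 2.2.** *Consider two sequences of OPEs of the same sizes $n_j\to\infty$, with coefficients satisfying $\alpha^{(j)}_{n_j+k}-\widetilde\alpha^{(j)}_{n_j+k}\to0$ for every $k\in\mathbb Z$. Then $\Lambda_j(F)-\widetilde\Lambda_j(F)\to0$ for every real trigonometric polynomial $F$.*

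*Proof.* Let $\mathcal C$ be the CMV matrix and $P_n$ the projection onto the first $n$ coordinates. By [BO, Section 2.4], the cumulant of $X_F$ of order $m\ge2$ is a fixed linear combination of the traces
$$\operatorname{Tr}\big(F(\mathcal C)^{l_1}P_n\cdots F(\mathcal C)^{l_i}P_n-F(\mathcal C)^mP_n\big),\qquad l_1+\dots+l_i=m.$$
Since $F(\mathcal C)$ is banded, only diagonal entries at a bounded distance from $n$ contribute. For large $n$ the cumulant is therefore a polynomial in finitely many $\alpha_{n+k},\bar\alpha_{n+k},\rho_{n+k}$, and this polynomial depends only on $F$, $m$ and the parity of $n$. So the differences of the centered moments tend to zero, and (2.10) controls the tails of the exponential series. $\square$

## 3. A preliminary limit theorem for Bernstein–Szegő measures

Fix $0\le r<1$, put $t=1-r^2$, and let
$$d\mu_{n,r}=\frac{1-r^2}{|1-rz^n|^2}\frac{d\theta}{2\pi}=\sum_{m\in\mathbb Z}r^{|m|}z^{mn}\frac{d\theta}{2\pi}.$$
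This measure has $\alpha_{n-1}=r$, and all its other coefficients vanish.

**Proposition 3.1.** *For the OPE of size $n$ of $\mu_{n,r}$ and every smooth real $F$, we have $\Lambda(F)\to\mathcal L_t(F)$ as $n\to\infty$.*

*Proof.* Put $g=e^F$. Since $\varphi_k=z^k$ for $k<n$, we have $\mathbb EX_F=n\int F\,d\mu_{n,r}=n\widehat F_0+o(1)$. By Heine's formula, $\mathbb Ee^{X_F}=\det R_n$, where
$$(R_n)_{jk}=\sum_mr^{|m|}\,\widehat g_{j-k+mn},\qquad0\le j,k<n.$$
Let $C_n$ be the circulant matrix obtained by setting $r=1$ here. Then $\det C_n=\prod_jg(e^{2\pi ij/n})=e^{n\widehat F_0+o(1)}$, and $C_n^{-1}$ is the circulant of $1/g$.

Relabel each index $j\ge n/2$ as $j-n$, and regard these matrices as operators on $\ell^2(\mathbb Z)$. Let $G=(\widehat g_{j-k})_{j,k\in\mathbb Z}$. Denote by $G_{\pm\pm}$ its blocks for the splitting into nonnegative and negative indices, and put $G'=G_{+-}+G_{-+}$. The coefficients of $g^{\pm1}$ decay faster than any power. Hence $C_n^{-1}\to G^{-1}$ strongly, and $C_n-R_n\to(1-r)G'$ in trace norm. It follows that
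$$\Lambda(F)=(1+o(1))\det(C_n^{-1}R_n)\to\det\big(I-(1-r)G^{-1}G'\big)=\frac{\det(I+rB)}{\det(I+B)},$$
where $B=(G_{++}+G_{--})^{-1}G'$.

The operator $B$ is trace class and block off-diagonal. So $\det(I+rB)=\det(I-r^2\mathsf K)$, with $\mathsf K=G_{++}^{-1}G_{+-}G_{--}^{-1}G_{-+}$. Block inversion of $G$ gives
$$(I-\mathsf K)^{-1}=(G^{-1})_{++}G_{++}=T(1/g)T(g).$$
The limit is therefore $\det\big(r^2I+t(I-\mathsf K)^{-1}\big)=\mathcal L_t(F)$. $\square$

We can now justify the description of $\mathcal L_t$ in the Introduction. The operator $T(1/g)T(g)-I=-(G^{-1})_{+-}G_{-+}$ is a product of two Hilbert–Schmidt operators. So $\mathcal L_t(F)$ is jointly continuous in $t\in[0,1]$ and $F\in C^1$. By Proposition 3.1 and (2.10), $\mathcal L_t(\lambda F)$ is a Laplace transform. Expanding it gives
$$\log\mathcal L_t(\lambda F)=t\lambda^2\sigma_F^2/2+O(\lambda^3),$$
so the variance is $t\sigma_F^2$. The case $r=0$ and the strong Szegő theorem give $\mathcal L_1(F)=e^{\sigma_F^2/2}$.

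Since $T(1/g)\ge T(g)^{-1}$, the eigenvalues of $T(1/g)T(g)$ have the form $1+x_j$ with $x_j\ge0$. For $0<t<1$ and nonconstant $F$, strict concavity gives
$$\log\mathcal L_t(F)=\sum_j\log(1+tx_j)>t\sum_j\log(1+x_j)=t\sigma_F^2/2 .$$
The law is therefore not Gaussian.

## 4. Proof of Theorem 1.1

Put
$$\tau_n=\sqrt{V_n},\qquad p_n=\frac{b_n'}{1-|b_n|^2},\qquad q_n=\frac{s_n'}{1-|s_n|^2},\qquad\mathcal E_n=|p_n|^2+|q_n|^2.$$
By the Schwarz–Pick lemma, $|p_n|$ and $|q_n|$ are at most $(1-|z|^2)^{-1}$.

**Proposition 4.1.** *We have $\partial\bar\partial\log V_n=-\mathcal E_n$ and $\Delta\tau_n\le-2V_n^{3/2}\mathcal E_n$. In particular $\tau_n$ is superharmonic, and for every $a\in\mathbb D$,*
$$\int_{\mathbb D}V_n^{3/2}\,\mathcal E_n\,\log\frac1{|M_a|}\,dA\le\pi.\tag{4.1}$$

*Proof.* The first identity follows from (2.8), since $\log|1-bs|$ is harmonic. Also,
$$\partial\log V=p\,\frac{s-\bar b}{1-bs}+q\,\frac{b-\bar s}{1-bs}.\tag{4.2}$$
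Both fractions have modulus $\sqrt{1-V}$, so $|\partial\log V|^2\le2(1-V)\mathcal E$. Therefore
$$\partial\bar\partial\tau=\tau\Big(\tfrac14|\partial\log V|^2-\tfrac12\mathcal E\Big)\le-\tfrac12V^{3/2}\mathcal E.$$
The Riesz decomposition of $\tau\ge0$, together with $\tau(a)\le1$, gives (4.1). $\square$

The first identity also shows that the measure $\mathcal E_n\,dA$ is carried along by Möbius maps, as $V_n$ is.

**Proposition 4.2.** *Consider any sequence of OPEs, indexed by $j$, and let $t\in[0,1]$. The following are equivalent.*

*(a) $\Lambda_j(F)\to\mathcal L_t(F)$ uniformly on $\{\|F''\|_\infty\le1\}$.*

*(b) $V_j\to t$ uniformly on $\{|z|\le1/2\}$.*

*(c) $V_j(0)\to t$ and $\int_{|z|<1/2}V_j^{3/2}\mathcal E_j\,dA\to0$.*

*If they hold, then $V_j\to t$ locally uniformly on $\mathbb D$.*

*Proof.* Suppose (a) holds. Then $\operatorname{Var}X_F\to t\sigma_F^2$ for smooth $F$. The values of $\sigma^2$ on $\operatorname{Re}M_a$ and $\operatorname{Im}M_a$ add up to $1$, so $V_j\to t$ pointwise. By (4.2) the convergence is locally uniform. Thus (a) implies (b).

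In particular, each of the three conditions implies $V_j(0)\to t$. If $t=0$, all three follow from this, by (2.10), the variance bound preceding it, and the Schwarz–Pick lemma. So let $t>0$.

Denote the sizes by $n_j$. It suffices to argue along subsequences on which $b_{n_j}\to b$ and $s_{n_j}\to s$ locally uniformly. Since $s(0)=0$ and $|b(0)|^2=1-t$, both limits map into $\mathbb D$. Hence $V_j$ and $\mathcal E_j$ converge locally uniformly, and the limit of $V_j$ is positive. By the first identity of Proposition 4.1, each of (b) and (c) holds exactly when $b$ and $s$ are constant.

Suppose that they are constant. Then $f_{n_j}\to0$, so $\alpha_{n_j+k}\to0$ for all $k\ge0$. Also $|\alpha_{n_j-1}|\to r:=\sqrt{1-t}$. Running (2.2) backwards gives $b_{n_j-k}\to0$ for each $k\ge1$ in turn. Since $b_0=1$, this forces $n_j\to\infty$, and it shows that $\alpha_{n_j-k}\to0$ for all $k\ge2$.

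Rotating a measure by an angle $\phi$ multiplies $\alpha_m$ by $e^{-i(m+1)\phi}$. A rotation by $O(1/n_j)$ thus makes $\alpha_{n_j-1}\ge0$, and by (2.10) it changes $\Lambda_j(F)$ by $o(1)$ for smooth $F$. Now Lemma 2.2, with $\mu_{n_j,r}$ as the comparison measure, and Proposition 3.1 give (a). $\square$

*Proof of Theorem 1.1.* Let $B(a)=\{|M_a|<1/2\}$ and $\mathcal I(a)=\int_{B(a)}V_n^{3/2}\mathcal E_n\,dA$. We claim that there is $\eta=\eta(\delta)>0$, independent of $\mu$ and $n$, such that
$$\mathcal I(a(\theta,\varepsilon))<\eta\quad\Longrightarrow\quad D_n(\theta,\varepsilon;V_n(\theta,\varepsilon))\le\delta.\tag{4.3}$$
If not, take a sequence of counterexamples with $\mathcal I\to0$, magnify each by its own $Z_{\theta,\varepsilon}$, and pass to a subsequence with $V_j(0)\to t$. This sequence satisfies (c) of Proposition 4.2. By the continuity of $\mathcal L_t$ in $t$ it violates (a), which is a contradiction.

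For a fixed $z$, the set of $(\theta,\varepsilon)$ with $z\in B(a(\theta,\varepsilon))$ has measure at most $C(1-|z|^2)$ with respect to $d\theta\,d\varepsilon/\varepsilon$. Let $\theta_J$ be the midpoint of $J$ and put $a_J=a(\theta_J,\min(|J|,1))$. If $\theta\in J$, $\varepsilon\le\min(|J|,1)$ and $z\in B(a(\theta,\varepsilon))$, then $|1-\bar a_Jz|\le C|J|$. For such $z$,
$$\log\frac1{|M_{a_J}(z)|}\ge\frac{(1-|a_J|^2)(1-|z|^2)}{2|1-\bar a_Jz|^2}\ge c\,\frac{1-|z|^2}{|J|}.$$
By Fubini's theorem and (4.1),
$$\int_J\int_0^{\min(|J|,1)}\mathcal I(a(\theta,\varepsilon))\,\frac{d\varepsilon}\varepsilon\,d\theta\le C|J|.$$
Markov's inequality and (4.3) finish the proof, with $K(\delta)=C/\eta(\delta)$. $\square$

## 5. Proof of Theorems 1.2 and 1.3

In this section $\mathbf P$ and $\mathbf E$ refer to the uniform choice of $n\in\{N+1,\dots,2N\}$ and $\theta\in[0,2\pi)$. We write $y=1-|z|^2$. At $z=a(\theta,\varepsilon)$ we have $\varepsilon\le y\le4\varepsilon$. In these coordinates, (4.1) with $a=0$ gives
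$$\int_0^{1/2}\int_0^{2\pi}V_m^{3/2}\,y^2\mathcal E_m\,d\theta\,\frac{d\varepsilon}{\varepsilon}\le C\qquad\text{for every }m\ge1.\tag{5.1}$$

### 5.1. A zero–one law

An intermediate value of $V_n$ forces the Schur functions to oscillate, either at step $n$ or about $1/y$ steps later.

**Lemma 5.1.** *Let $0<\delta<1/2$ and $k\ge1$. Suppose that at a point $z\in\mathbb D$,*
$$\delta\le V_n\le1-\delta\qquad\text{and}\qquad y\sum_{m=n}^{n+k-1}h_m\le\frac{\delta^2}{16}.$$
*Then, at that point, $V_{n+k}\ge\delta/2$ and $y^2\max(\mathcal E_n,\mathcal E_{n+k})\ge(\delta yk/10)^2$.*

*Proof.* Let $\mathcal V(u,v)=1-\varrho(u,\bar v)^2$. For analytic $u,v$ with values in $\mathbb D$, define
$$W(u,v)=z\big(u'\partial_u-v'\partial_v\big)\log\mathcal V=\frac{z(u'v-uv')}{1-uv}-\frac{zu'\bar u}{1-|u|^2}+\frac{zv'\bar v}{1-|v|^2}.$$
Applying one automorphism of $\mathbb D$ to both $u$ and $\bar v$ changes neither $\mathcal V$ nor $W$, nor the moduli of the hyperbolic derivatives of $u$ and $v$. Put $W_m=W(b_m,s_m)$. As in (4.2), $|W_m|\le|p_m|+|q_m|$.

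Fix $m$ and abbreviate $b=b_m$, $f=f_m$, $r=|z|$ and $x=zbf$. By (2.2), the quantities at step $m$ are computed from the pair $(b,zf)$, and those at step $m+1$ from the pair $(zb,f)$. Therefore
$$|V_{m+1}-V_m|=\frac{y\,\big||b|^2-|f|^2\big|}{|1-x|^2}\le yh_m.\tag{5.2}$$
Set
$$\kappa_m=\frac1{1-r^2|b|^2}+\frac1{1-r^2|f|^2}-1=\frac{1-r^4|bf|^2}{(1-r^2|b|^2)(1-r^2|f|^2)}.$$
By (2.9), $1\le\kappa_m\le h_m/V_m$. Moreover,
$$\frac{h_m}{\kappa_m}\le\frac{(1-r^2|b|^2)(1-r^2|f|^2)}{|1-x|^2}\le V_m+yh_m.\tag{5.3}$$
Since $|p_{m+1}|=|b+zb'|/(1-r^2|b|^2)$ and $|q_{m+1}|=|f'|/(1-|f|^2)$, we also have
$$|p_{m+1}|\le|p_m|+\kappa_m,\qquad|q_m|\le|q_{m+1}|+\kappa_m.\tag{5.4}$$
Direct subtraction gives
$$W_{m+1}-W_m=\frac{2x}{1-x}-(\kappa_m-1)+\frac{yz\bar bb'}{(1-|b|^2)(1-r^2|b|^2)}+\frac{yz\bar ff'}{(1-|f|^2)(1-r^2|f|^2)}.$$
The first term has real part $h_m-1$. So by (5.3),
$$\operatorname{Re}(W_{m+1}-W_m)\le-\kappa_m(1-V_m-yh_m)+y\kappa_m\big(|p_m|+|q_{m+1}|\big).\tag{5.5}$$

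By (5.2) and the hypotheses, $V_m\ge\delta/2$ for $n\le m\le n+k$, and $V_m+yh_m\le1-3\delta/4$ for $n\le m<n+k$. Put
$$U=y\sum_{m=n}^{n+k-1}\kappa_m,\qquad\eta=y\max(\mathcal E_n,\mathcal E_{n+k})^{1/2}.$$
Then $yk\le U\le\delta/8$. By (5.4), $y|p_m|$ and $y|q_{m+1}|$ are at most $\eta+U$ throughout the range. Multiplying (5.5) by $y$ and summing gives
$$-4\eta\le-\tfrac34\delta U+2U(\eta+U)\le-\tfrac12\delta U+\eta.$$
Thus $\eta\ge\delta U/10\ge\delta yk/10$. $\square$

**Proposition 5.2.** *For each $0<\delta<1/2$ there is $K'(\delta)$ such that, for every $\mu$ and $N$, the set of $\varepsilon\in[1/N,1]$ with*
$$\mathbf P\big(\delta\le V_n(\theta,\varepsilon)\le1-\delta\big)>\delta$$
*has measure at most $K'(\delta)$ with respect to $d\varepsilon/\varepsilon$.*

*Proof.* Put $c=\delta^3/64$. The scales with $y>c$ have measure at most $\log(4/c)$. For the other scales take $k=\lceil c/y\rceil\le N$, so that $c\le yk\le2c$.

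Each $h_m$ has mean $1$. So the second hypothesis of Lemma 5.1 fails with probability at most $32c/\delta^2=\delta/2$. If $\varepsilon$ is exceptional, both hypotheses therefore hold with probability at least $\delta/2$. In that event $V_m^{3/2}y^2\mathcal E_m\ge c'(\delta)>0$ for $m=n$ or for $m=n+k$. Hence
$$\frac2N\sum_{m=1}^{3N}\int_0^{2\pi}V_m^{3/2}\,y^2\mathcal E_m\,\frac{d\theta}{2\pi}\ge\frac{c'(\delta)\,\delta}2 .$$
By (5.1), the integral of the left side against $d\varepsilon/\varepsilon$ is bounded by an absolute constant. $\square$

### 5.2. Comparison with transfer matrices

Let $P[u]$ denote the Poisson integral of $u$. For $u\ge0$ and $0\le r<1$,
$$\int_{\{\theta:\ P[u](re^{i\theta})\le\eta\}}u\,d\theta\le C\eta.\tag{5.6}$$
To see this, cut the circle into arcs $J$ of length comparable to $1-r$. On each arc that meets the set of integration, $\int_Ju\le C\eta|J|$.

**Lemma 5.3.** *Let $1\le k\le N$.*

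*(a) If $k\varepsilon\ge1$, then $\mathbf E\big[\mathsf A_{n,k}^{-2}\,;\ \tau_n(\theta,\varepsilon)\le\eta\big]\le C\eta$.*

*(b) If $k\varepsilon\le c\le1$ and $R>1$, then*
$$\mathbf P\big(V_n(\theta,\varepsilon)\ge\tfrac12,\ \mathsf A_{n,k}>R\big)\le C\Big(c+\frac{\log(2/c)}{\log R}\Big).$$

*Proof.* Let $a=a(\theta,\varepsilon)$.

(a) Let $g$ be the Schur function obtained from $f_n$ by keeping the first $k$ parameters and setting the others to zero. On the circle, $\overline{zg}=A_{n,n+k}^{-1}\cdot0$, so $1-|g|^2\ge\mathsf A_{n,k}^{-2}$ by (2.4). By (2.5), $\varrho(f_n(a),g(a))\le2e^{-2}<1/2$. Since $|g|^2$ is subharmonic,
$$1-|f_n(a)|^2\ge\tfrac13\big(1-|g(a)|^2\big)\ge\tfrac13P[\mathsf A_{n,k}^{-2}](a).$$
The same bound holds for $b_n$, whose truncation equals $A_{n-k,n}\cdot0$. Now (2.8) gives $P[\mathsf A_{n,k}^{-2}](a)\le6\tau_n(a)$, and (5.6) applies.

(b) By Markov's inequality, outside an event of probability $O(c)$ we have, at $a$,
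$$y\sum_{|m-n|\le k}h_m\le\tfrac14,\qquad h_{n-k},\ h_n,\ h_{n+k}\le1/c.$$
Suppose also that $V_n(a)\ge1/2$. Then (5.2) gives $V_m\ge1/4$ for $|m-n|\le k$, and (2.9) gives $(1-|b_m|^2)^{-1}\le4h_m$.

Let $(m,m')$ be $(n-k,n)$ or $(n,n+k)$. By (2.6), $yK_j(a,a)=|\varphi_j^*|^2(1-|b_j|^2)$. Hence, for $m\le j<m'$,
$$\frac{K_{j+1}(a,a)}{K_j(a,a)}=1+\frac{y|b_j|^2}{1-|b_j|^2}\le e^{4yh_j}.$$
Taking the product gives $|\varphi^*_{m'}/\varphi_m^*|^2\le e\,(1-|b_m|^2)/(1-|b_{m'}|^2)$.

On the other hand, $\varphi^*_{m'}/\varphi^*_m=\mathsf cb_m+\mathsf d$ has modulus at least $|\mathsf d|(1-|b_m|)$. It follows that $|\mathsf d(a)|\le C/c$. The function $\log|\mathsf d|$ is harmonic on $\overline{\mathbb D}$, so (2.4) yields $P[\log\mathsf A_{n,k}](a)\le C\log(2/c)$. Now apply (5.6) and Markov's inequality. $\square$

### 5.3. Completion of the proofs

Superharmonicity of $\tau_n$ gives
$$P[\tau_n(r'\,\cdot)](z/r')\le\tau_n(z),\qquad|z|<r'<1.\tag{5.7}$$

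*Proof of Theorem 1.2.* Write $V(\gamma)=V_n(\theta,N^{-\gamma})$ and define
$$\gamma_*=\int_0^1V(\gamma)\,d\gamma.$$
By Proposition 5.2, $V(\gamma)(1-V(\gamma))\to0$ in probability when $\gamma$ is uniform.

For fixed $\gamma<\gamma'$, (5.6) and (5.7) give
$$\mathbf P\big(V(\gamma)\le\eta^2,\ V(\gamma')\ge\tfrac12\big)\le C\eta.$$
Let $\Gamma=\{\gamma\in(0,1):V(\gamma)\ge1/2\}$. By the last two facts, the set of pairs $\gamma<\gamma'$ with $\gamma\notin\Gamma$ and $\gamma'\in\Gamma$ has measure tending to zero in probability. Its measure is at least $\frac14\big|\Gamma\,\triangle\,(0,|\Gamma|)\big|^2$. Also $|\Gamma|-\gamma_*\to0$ in probability. Therefore
$$V(\gamma)-\mathbf 1\{\gamma<\gamma_*\}\to0\quad\text{in probability}.\tag{5.8}$$
Theorem 1.1 and the continuity of $\mathcal L_t$ in $t$ now give both statements about $D_n$.

Let $k=\lceil N^\gamma\rceil$. Lemma 5.3(a) and (5.8) show that the expectation of $\mathsf A_{n,k}^{-2}\mathbf 1\{\gamma>\gamma_*\}$ tends to zero. This completes (ii).

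For (i), fix $c\in(0,1)$ and take $\varepsilon=cN^{-\gamma}/2$, so that $k\varepsilon\le c$. This shifts the exponent by only $O(1/\log N)$. So by (5.8), the probability that $\gamma<\gamma_*$ and $V_n(\theta,\varepsilon)<1/2$ tends to zero. Apply Lemma 5.3(b), and let $N\to\infty$, then $R\to\infty$, then $c\to0$. $\square$

*Proof of Theorem 1.3.* Probabilities are now conditioned on $\theta\in I$, which changes the preceding estimates by a constant factor.

Assume (i). By Proposition 4.2, $V_n(\theta,u\varepsilon_N)\to1$ in probability, uniformly for $u$ in compact subsets of $(0,1]$. We can therefore choose $c_N\to0$, with $c_N\varepsilon_N\ge1/N$, so slowly that this holds uniformly for $u\in[c_N^2,1]$. Put $k_N=\lfloor1/(c_N\varepsilon_N)\rfloor$. For each fixed $c\in(0,1)$, Lemma 5.3(b) at the scale $cc_N\varepsilon_N$ gives
$$\limsup_N\mathbf P(\mathsf A_{n,k_N}>R)\le C\Big(c+\frac{\log(2/c)}{\log R}\Big).$$
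This proves (ii).

Assume (ii). The interval $[1/k_N,(\varepsilon_N/k_N)^{1/2}]$ has logarithmic length tending to infinity. By Proposition 5.2 it contains a scale $\varepsilon'_N$ at which $V_n(1-V_n)\to0$ in probability. Note that $\varepsilon_N'\ll\varepsilon_N$. By Lemma 5.3(a),
$$\mathbf P\big(\tau_n(\theta,\varepsilon_N')\le\eta\big)\le\mathbf P(\mathsf A_{n,k_N}>R)+CR^2\eta.$$
Tightness therefore excludes the value $0$, and $V_n(\theta,\varepsilon_N')\to1$ in probability.

Let $a=a(\theta,\varepsilon_N)$, $r'=|a(\theta,\varepsilon_N')|$ and $u_n=1-\tau_n(r'\,\cdot)$. By (5.7) and Harnack's inequality,
$$\sup_{B(a)}(1-\tau_n)\le C\,P[u_n](a/r').$$
We have $0\le u_n\le1$, the mean of $u_n$ over $n$ and $\theta\in I$ tends to zero, and $|a|/r'\to1$. So the mean of the right side tends to zero as well. The implication (b)$\Rightarrow$(a) of Proposition 4.2, applied to the magnified ensembles, gives (i). $\square$

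## 6. Proof of Theorem 1.4

For part (i) we show that square summable perturbations keep the transfer matrices tight. The underlying idea, that the first order term vanishes on the spectrum, is that of Killip's argument for periodic Schrödinger operators [Ki].

**Lemma 6.1.** *Let $|\alpha|,|\alpha_m|\le a_0<1$ and $\sum_{m=0}^{k-1}|\alpha_m-\alpha|^2\le L$. For every compact subarc $I\subset I_\alpha$,*
$$\int_I\log\|A_{0,k}(e^{i\theta})\|\,d\theta\le C(\alpha,a_0,L,I).$$

*Proof.* Set $\alpha_m=\alpha$ for $m\ge k$. For $|z|\le1$ let
$$\Phi(a,w)=\frac{a+zw}{1+\bar azw},\qquad\Psi(a,w)=\log\frac{|1+\bar azw|}{\sqrt{1-|a|^2}}.$$
Then $f_m=\Phi(\alpha_m,f_{m+1})$.

The Schur function $f^a$ with constant parameters $a$ solves $f^a=\Phi(a,f^a)$. This quadratic equation has discriminant $(1-z)^2+4|a|^2z$. Its solution $f^a(z)$ is smooth in $(a,z)$ up to the arc $I_a$, and $|f^a|<1$ on that arc. For $|z|=1$ and $|w|<1$ we have
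$$2\Psi(a,w)=\log\frac{1-|w|^2}{1-|\Phi(a,w)|^2}.\tag{6.1}$$
In particular, $\Psi(a,f^a)=0$ on $I_a$.

Put $\delta_m=\alpha_m-\alpha$ and $\Sigma=\sum_m\delta_m$, and consider the harmonic functions
$$H=\sum_{m=0}^{k-1}\big[\Psi(\alpha_m,f_{m+1})-\Psi(\alpha,f^\alpha)\big],\qquad \ell=\frac d{du}\Big|_{u=0}\Psi\big(\alpha+u\Sigma,f^{\alpha+u\Sigma}\big).$$
Both are continuous up to $I_\alpha$, and $\ell=0$ there. We claim that
$$|H-\ell|\le Cy^{-5}\quad\text{on }\mathbb D,\qquad y=1-|z|^2.\tag{6.2}$$

Let $d$ be the hyperbolic distance, with $d(0,w)=\log\frac{1+|w|}{1-|w|}$. The map $\Phi(a,\cdot)$ contracts $d$ by the factor $|z|$, and $1-|\Phi|^2\ge cy$. Hence
$$d(f_m,f^\alpha)\le|z|\,d(f_{m+1},f^\alpha)+C|\delta_m|/y.$$
So $\eta_m=f_m-f^\alpha$ satisfies $\sum_m|\eta_m|^2\le Cy^{-4}$. The contraction also shows that $\omega=\partial_w\Phi(\alpha,f^\alpha)$ has $|\omega|\le|z|$.

The second derivatives of $\Phi$ and $\Psi$ are uniformly bounded. Denote their real differentials at $(\alpha,f^\alpha)$ by $\Phi_a,\Psi_a,\Psi_w$. Taylor's formula gives
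$$\eta_m=\Phi_a[\delta_m]+\omega\eta_{m+1}+O(|\delta_m|^2+|\eta_{m+1}|^2).$$
Summing over $0\le m<k$, and using $\eta_k=0$ and $|\eta_0|\le2$, we get
$$\sum_m\eta_{m+1}=\frac{\Phi_a[\Sigma]}{1-\omega}+O(y^{-5}).$$
The main term is the $u$-derivative of $f^{\alpha+u\Sigma}$ at $0$. Since $H=\Psi_a[\Sigma]+\Psi_w\big[\sum_m\eta_{m+1}\big]+O(y^{-4})$, this proves (6.2).

By (6.2), the $j$-th Fourier coefficient of the harmonic function $H-\ell$ is $O((1+|j|)^5)$. Take a smooth $\chi\ge\mathbf 1_I$ with compact support in $I_\alpha$. Integrating against $\chi$ on $|z|=r$ and letting $r\to1$ gives $\int\chi H\,d\theta\le C$.

On $I_\alpha$, (6.1) telescopes to $2H=\log(1-|f^\alpha|^2)-\log(1-|f_0|^2)$. There $A_{0,k}$ takes $\overline{zf_0}$ to $\overline{zf^\alpha}$. So on the support of $\chi$,
$$2\log\|A_{0,k}\|=d(0,A_{0,k}\cdot0)\le d(0,f_0)+d(0,f^\alpha)\le2H+C.$$
The lemma follows. $\square$

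*Proof of Theorem 1.4.* (i) Take $k_N=\lfloor N^{2\beta}\rfloor$. For $N<n\le2N$, the sum of $|\alpha_m-\alpha|^2$ over $|m-n|\le k_N$ is bounded. By Lemma 6.1, $\mathsf A_{n,k_N}$ is tight on $I_\alpha$, so Theorem 1.3 applies.

(ii) Let $\mathsf E$ be the expectation over the phases. Fix $z=a(\theta,\varepsilon_N)$, and put $x_m=\mathsf E(1-|s_m(z)|^2)$ and $\lambda=(3N+2)^{-2\beta}$. The variable $s_n(z)$ is independent of $b_n(z)$ and has a rotation invariant law. Averaging (2.8) over its phase gives $\mathsf EV_n\le x_n$.

Next, write $\xi=1-|s_{m+1}|^2$ and let $m\le3N$. The average of $1-|f_m|^2$ over the phase of $\alpha_m$ equals
$$\frac{(1-|\alpha_m|^2)\,\xi}{1-|\alpha_m|^2(1-\xi)}\le\frac{\xi}{1+\lambda\xi}\le\xi-\frac\lambda2\xi^2.$$
By Jensen's inequality,
$$x_m\le y+x_{m+1}-\frac\lambda2x_{m+1}^2.$$
If $x_{m+1}\le2\sqrt{y/\lambda}$, the same bound holds for $x_m$. Otherwise $1/x_m\ge1/x_{m+1}+\lambda/4$. Iterating downwards from $m=3N$ gives, for $n\le2N$,
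$$\mathsf EV_n\le x_n\le\max\Big(2\sqrt{y/\lambda},\ \frac4{\lambda N}\Big).$$
The right side tends to zero, because $\varepsilon_N\ll N^{-2\beta}$ and $\beta<1/2$. By (2.10), $D_n(\theta,\varepsilon_N;0)\le C\,V_n(\theta,\varepsilon_N)^{1/2}$, and (ii) follows. $\square$
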